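\documentclass[english]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Borel subgroups and invariant subvarieties of Fano fibrations over $\p^1$}
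\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\p^1$ be a Mori fibre space whose general fibre has Picard rank greater than one. Blanc and Floris showed that the translates of a suitable section under $\Autz(X)$ sweep out a proper closed subset of $X$, which meets every fibre in a single orbit of the subgroup preserving all fibres.

We give a short proof of this theorem, based on Borel subgroups and the rigidity lemma. It needs neither Bend and Break nor monodromy. The construction applies to any connected linear group acting on a projective fibration over a curve, provided that the fibration has a section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\C$ throughout. The maximal connected algebraic subgroups of the Cremona group $\Bir(\p^n)$ are known for $n=2$ by Enriques \cite{Enr1893}, and for $n=3$ by work of Umemura completed in \cite{Ume85}. The modern approach, carried out for threefolds by Blanc, Fanelli and Terpereau \cite{BFT23}, is to let the group act on a Mori fibre space and to look for equivariant birational maps to other Mori fibre spaces. Such maps typically begin with the blow-up of an invariant subvariety, so one needs a way of producing these subvarieties.

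For Mori fibre spaces over $\p^1$, this is provided in all dimensions by the main theorem of Blanc and Floris \cite[Theorem~A]{BF22}, which they applied to fourfolds. The purpose of this note is to give a simpler proof of it.

\begin{theoremA}[Blanc--Floris]\label{Thm:Main}
Let $\pi\colon X\to\p^1$ be a Mori fibre space, with $X$ terminal and $\Q$-factorial, and assume that $\rho(F)\ge 2$ for a general fibre $F$. Then the group
\[\Autz(X)_{\p^1}=\{g\in \Autz(X)\mid \pi g=\pi\}\]
does not act transitively on a general fibre, and $\pi$ has a section $s\subset X$ with the two following properties.
\begin{enumerate}
\item\label{Main1} The three sets
\[\Autz(X)\cdot s,\qquad \Autz(X)_{\p^1}\cdot s,\qquad (\Autz(X)_{\p^1})^{\circ}\cdot s\]
are one and the same closed subset $\mathcal S\subsetneq X$.
\item\label{Main2} If $b\in\p^1$ and $p$ is the point of $s$ above $b$, then
\[\pi^{-1}(b)\cap\mathcal S=(\Autz(X)_{\p^1})^{\circ}\cdot p.\]
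\end{enumerate}
\end{theoremA}

The only earlier proof that we know of is the original one \cite[Section~3]{BF22}. There, $s$ is chosen by minimising both an anticanonical degree and the dimension of an orbit, and its properties are derived from an equivariant Bend and Break statement. That proof also uses the monodromy results of \cite{CFST16} to control the action on the base, the triviality of \'etale covers of Fano manifolds to compare stabilisers, and a study of the locus where a quasi-finite map has too few preimages to compare the sets in \ref{Main1} (see \cite[Lemmas~2.2.4, 3.3.1 and~3.3.2]{BF22}).

All of these steps can be avoided by choosing $s$ for its symmetry: we take a section preserved by the normaliser in $\Autz(X)$ of a Borel subgroup of $(\Autz(X)_{\p^1})^{\circ}$. This gives the following statement, in which nothing is assumed on the singularities, the canonical class or the Picard rank.

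\begin{theoremA}\label{Thm:General}
Let $\pi\colon X\to C$ be a morphism from a projective variety to a smooth projective curve, and assume that $\pi$ has a section. Let $G$ be a connected linear algebraic group acting on $X$ and $C$ so that $\pi$ is equivariant, and let $N$ be the identity component of the kernel of the action on $C$.

Then there are a section $s\subset X$ and a parabolic subgroup $P\subseteq N$ fixing $s$ pointwise, such that $G\cdot s=N\cdot s$ and such that
\[\kappa\colon N/P\times s\to X,\qquad (nP,p)\mapsto n(p)\]
is a closed embedding.
\end{theoremA}

Theorem~\ref{Thm:Main} follows quickly, since a Mori fibre space with $\rho(F)\ge2$ is not a product. As in \cite{BF22}, the fact that a Mori fibre space over a curve has a section at all comes from the theorem of Graber, Harris and Starr \cite{GHS03}. The remaining tools are textbook results, stated in Section~\ref{Sec:Prelim}.

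Both theorems are proved in Section~\ref{Sec:Proof}, by combining three classical ideas. The first is to apply Borel's fixed point theorem to a parameter space of subvarieties (Lemma~\ref{Lem:Solvable}), as is done for cycles in \cite{Hir84,FMSS95}. The second is the Frattini argument from group theory (Proposition~\ref{Prop:Normaliser}). The third is the rigidity of projective orbits in families (Proposition~\ref{Prop:Product}); compare \cite{Kon82}. The embedding $\kappa$ already appears in \cite[Lemma~3.3.1(3)]{BF22}, for sections of Mori fibre spaces satisfying a minimality and a closedness condition, and a product structure is also what rules out transitivity in \cite[Lemma~3.2.1]{BF22}.

\section{Preliminaries}\label{Sec:Prelim}

Varieties and curves are irreducible. A \emph{section} of $\pi\colon X\to C$ is a closed subvariety $s\subset X$ that $\pi$ maps isomorphically onto $C$. If a group $H$ acts on $X$, then $H_x$ is the stabiliser of a point $x$, and $H\cdot s$ is the union of the curves $h(s)$ for $h\in H$. We say that $H$ \emph{preserves} $s$ if $H\cdot s=s$. For an algebraic group $H$, the orbit map $H/H_x\to H\cdot x$ is an isomorphism, since the characteristic is zero.

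\subsection{Borel subgroups and rigidity}

Recall that a \emph{Borel subgroup} of a connected linear algebraic group $H$ is a maximal closed connected solvable subgroup, and that a closed subgroup $P\subseteq H$ is \emph{parabolic} if $H/P$ is projective.

\begin{theorem}[{\cite[10.4, 11.1, 11.2 and 11.16]{Bor91}}]\label{Thm:Borel}
Let $H$ be a connected linear algebraic group.
\begin{enumerate}
\item\label{Fixed} If $H$ is solvable, every action of $H$ on a non-empty projective algebraic set has a fixed point.
\item\label{Conj} The Borel subgroups of $H$ are conjugate. A closed subgroup of $H$ is parabolic if and only if it contains one of them.
\item\label{Chev} Every parabolic subgroup of $H$ is connected and is its own normaliser.
\end{enumerate}
\end{theorem}

\begin{lemma}[{Rigidity lemma, \cite[\S4]{Mum70}}]\label{Lem:Rigidity}
Let $f\colon V\times T\to Y$ be a morphism of varieties, with $V$ projective. If $f(V\times\{t\})$ is a point for one $t\in T$, then it is a point for every $t\in T$.
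\end{lemma}

\subsection{Mori fibre spaces over $\p^1$}

\begin{definition}
A surjective projective morphism $\pi\colon X\to Y$ of normal varieties, with connected fibres and $\dim Y<\dim X$, is a \emph{Mori fibre space} if $X$ is terminal and $\Q$-factorial, $-K_X$ is $\pi$-ample and $\rho(X/Y)=1$. The last condition says that the curves contracted by $\pi$ are numerically proportional.
\end{definition}

The next lemma collects the standard facts which put us in the situation of Theorem~\ref{Thm:General}.

\begin{lemma}\label{Lem:Mfs}
Let $\pi\colon X\to\p^1$ be a Mori fibre space. Then $\pi$ has a section, and $\Autz(X)$ is a linear algebraic group, which acts on $\p^1$ so that $\pi$ is equivariant.
\end{lemma}

\begin{proof}
A general fibre is a Fano variety with terminal singularities, and such varieties are rationally connected \cite[Theorem~1]{Zha06}. A proper morphism onto a smooth curve with rationally connected general fibre has a section \cite[Theorem~1.1]{GHS03}.

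By Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}, an action of a connected algebraic group descends along any proper morphism $f\colon X\to Y$ with $f_*\O_X=\O_Y$. This gives the action on $\p^1$. It follows that $\Autz(X)$ preserves the isomorphism class of $\O_X(-mK_X)\otimes\pi^*\O_{\p^1}(k)$, which is a very ample line bundle for suitable $m,k>0$. In the embedding $X\subset\p^r$ given by its complete linear system, $\Autz(X)$ is therefore the identity component of the stabiliser of $X$ in $\PGL_{r+1}(\C)$.
\end{proof}

\section{Construction of the invariant subvariety}\label{Sec:Proof}

In Sections~\ref{SubSec:Sections} and~\ref{SubSec:Orbit}, the morphism $\pi\colon X\to C$ and the groups $N\subseteq G$ are those of Theorem~\ref{Thm:General}. Note that $N$ is normal in $G$. We fix a Borel subgroup $B$ of $N$.

\subsection{Sections preserved by large subgroups}\label{SubSec:Sections}

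\begin{lemma}\label{Lem:Solvable}
Every closed connected solvable subgroup $H\subseteq G$ preserves a section of $\pi$.
\end{lemma}

\begin{proof}
The group $H$ acts on the Hilbert scheme $\Hilb(X)$, whose connected components are projective \cite[Theorem~I.1.4]{Kol96}. Let $s_0$ be any section. By Theorem~\ref{Thm:Borel}\ref{Fixed}, the component of $[s_0]$ contains a fixed point, that is, an $H$-invariant subscheme $Z\subset X$ of dimension one. Let $Z_i$ be its one-dimensional irreducible components, let $m_i\ge1$ be their multiplicities, and let $d_i\ge0$ be the degree of $Z_i\to C$. Let $L$ be the pull-back to $X$ of a line bundle of degree one on $C$. By Riemann--Roch, and because Euler characteristics are constant in connected flat families,
\[\sum_i m_id_i=\chi(L|_Z)-\chi(\O_Z)=\chi(L|_{s_0})-\chi(\O_{s_0})=1.\]
So exactly one $Z_i$ dominates $C$, and it does so birationally. This component is a section since $C$ is smooth, and $H$ preserves it by uniqueness.
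\end{proof}

\begin{proposition}\label{Prop:Normaliser}
Let $R$ be the normaliser of $B$ in $G$. Then $G=NR$, and $R$ preserves a section of $\pi$.
\end{proposition}

\begin{proof}
For $g\in G$, the group $gBg^{-1}$ is a Borel subgroup of $N$, so it equals $nBn^{-1}$ for some $n\in N$ (Theorem~\ref{Thm:Borel}\ref{Conj}). Then $n^{-1}g\in R$, which proves that $G=NR$. Moreover $R\cap N=B$ (Theorem~\ref{Thm:Borel}\ref{Chev}), so $R/B\simeq G/N$. Hence $R$ is connected, and $R/B$ acts on $C$ with finite kernel.

Choose a point $c\in C$ whose $R$-orbit is closed. Then $R_c$ is parabolic in $R$, hence connected (Theorem~\ref{Thm:Borel}\ref{Chev}). It is also solvable. Indeed, $B$ is solvable, and the connected group $R_c/B$ acts on $C$ with finite, hence central, kernel. Its image is connected and fixes $c$, so it is trivial if $C$ has positive genus, and is a group of affine transformations of the line if $C\simeq\p^1$.

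The closed irreducible set $R\cdot c$ is either $\{c\}$ or $C$. In the first case $R=R_c$ is solvable, and Lemma~\ref{Lem:Solvable} applies. In the second case, take a point $x\in\pi^{-1}(c)$ fixed by $R_c$ (Theorem~\ref{Thm:Borel}\ref{Fixed}). Then $R_x=R_c$, so $\pi$ maps $R\cdot x$ isomorphically onto $R\cdot c=C$. The orbit $R\cdot x$ is thus a section preserved by $R$.
\end{proof}

\subsection{The orbit of a section preserved by a Borel subgroup}\label{SubSec:Orbit}

\begin{proposition}\label{Prop:Product}
Let $s$ be a section preserved by $B$. Then all points of $s$ have the same stabiliser $P$ in $N$. This subgroup is parabolic, and the morphism $\kappa\colon N/P\times s\to X$, $(nP,p)\mapsto n(p)$, is a closed embedding.
\end{proposition}

\begin{proof}
As $B$ preserves $s$ and every fibre of $\pi$, it fixes $s$ pointwise. Let $p\in s$. The group $N_p$ contains $B$, so it is parabolic and connected, and $N_p/B$ is an irreducible closed subset of the projective variety $N/B$ (Theorem~\ref{Thm:Borel}\ref{Conj} and~\ref{Chev}). The morphism
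\[N_p/B\times s\to X,\qquad (nB,q)\mapsto n(q)\]
contracts $N_p/B\times\{p\}$. By Lemma~\ref{Lem:Rigidity} it contracts $N_p/B\times\{q\}$ for every $q\in s$, which means that $N_p\subseteq N_q$. As $p$ and $q$ are arbitrary, all these stabilisers are equal to one parabolic subgroup $P$.

Now $\pi\circ\kappa$ is the projection onto $s\simeq C$, and the restriction of $\kappa$ to each fibre $N/P\times\{p\}$ of this projection is the embedding $N/N_p\simeq N\cdot p\subset X$. Therefore $\kappa$ is injective on points and on tangent vectors. Its source is projective, so it is a closed embedding.
\end{proof}

\subsection{The proofs of Theorems~\ref{Thm:General} and~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Let $s$ be a section preserved by $R$, as given by Proposition~\ref{Prop:Normaliser}. Then $G\cdot s=NR\cdot s=N\cdot s$. Since $B\subseteq R$, Proposition~\ref{Prop:Product} gives the remaining assertions.
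\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:Mfs}, Theorem~\ref{Thm:General} applies to $G=\Autz(X)$, for which $N=(\Autz(X)_{\p^1})^\circ$. Let $s$, $P$ and $\kappa$ be as in that theorem. As $N\subseteq\Autz(X)_{\p^1}\subseteq G$ and $N\cdot s=G\cdot s$, the three sets in \ref{Main1} are all equal to the image $\mathcal S$ of $\kappa$, which is closed. For $n\in N$ and $q\in s$, the point $n(q)$ lies in the same fibre as $q$. Since $\mathcal S=N\cdot s$, this proves \ref{Main2}.

Suppose that $\mathcal S=X$. Then $\kappa$ is an isomorphism, so $\pi$ is the projection $F\times\p^1\to\p^1$, with $F=N/P$. Every line bundle on a fibre then extends to $X$, so curves of $F$ that are numerically proportional in $X$ are so in $F$. Hence $\rho(X/\p^1)=1$ gives $\rho(F)=1$, against the hypothesis. Thus $\mathcal S\subsetneq X$, which completes the proof of \ref{Main1}.

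Finally, $\mathcal S$ meets each fibre in a non-empty $\Autz(X)_{\p^1}$-invariant subset of dimension $\dim N/P=\dim\mathcal S-1<\dim X-1$. So there is no fibre on which $\Autz(X)_{\p^1}$ acts transitively.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{Thm:Main} with $\p^1$ replaced by a smooth projective curve $C$ of genus at least two. Indeed, $\Autz(X)$ then acts trivially on $C$, so any ample line bundle on $C$ can take the place of $\O_{\p^1}(1)$ in Lemma~\ref{Lem:Mfs}. Over an elliptic curve, $\Autz(X)$ need not be linear (see \cite{FZ26} for threefolds), and Theorem~\ref{Thm:General} applies to its connected linear subgroups.
\end{remark}

\end{document}
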